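\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\Sg}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\escpr}[1]{\langle#1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Complete embedded area-stationary surfaces in $\hh^1$]{Complete embedded area-stationary surfaces\\ in the sub-Riemannian Heisenberg group $\hh^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
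We classify the complete embedded area-stationary surfaces of class $C^1$ without singular points in the Heisenberg group $\hh^1$. No stability, properness or topological hypothesis is made. Every such surface is proper and belongs to one of three explicit families: twisted planes, whose rulings turn by at most $\pi$; helicoids, whose parallel rulings lie above one another; and catenoids, whose rulings close up after one turn. Two disjoint surfaces of this kind must be parallel vertical planes. Together with a theorem of Ritor\'e and Rosales, this gives the list of all complete oriented embedded area-stationary surfaces of class $C^2$ in $\hh^1$.
\end{abstract}

\maketitle

\section{Introduction}

The global theory of embedded minimal surfaces in $\rr^3$ rests on a few structure theorems. Complete embedded minimal surfaces of finite topology are proper, by Colding and Minicozzi \cite{CM}. The simply connected ones are planes and helicoids, by Meeks and Rosenberg \cite{MR}, and the annuli are catenoids, by Collin \cite{Co}. Two disjoint properly immersed ones are parallel planes, by Hoffman and Meeks \cite{HM}. It is natural to ask for the corresponding statements for the critical points of the sub-Riemannian area in the Heisenberg group $\hh^1$.

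Most of what is known in $\hh^1$ requires either singular points or stability. Cheng, Hwang, Malchiodi and Yang \cite{CHMY} described the singular set of a minimal surface of class $C^2$. Ritor\'e and Rosales \cite{RR} then showed that a complete oriented connected area-stationary $C^2$ surface \emph{with} singular points is a non-vertical plane, or is congruent to the paraboloid $t=xy$ or to a left-handed helicoid. \emph{Stable} complete surfaces without singular points are vertical planes. In class $C^2$ this is due to Barone Adesi, Serra Cassano and Vittone \cite{BSV} for intrinsic graphs, and to Danielli, Garofalo, Nhieu and Pauls \cite{DGNP} and Hurtado, Ritor\'e and Rosales \cite{HRR} for surfaces. Galli and Ritor\'e \cite{GR} proved it in class $C^1$, after showing that area-stationary $C^1$ surfaces are ruled by horizontal lines. The regularity was lowered further in \cite{NS,GiR,Yo}. Giovannardi and Verzellesi \cite{GV} have recently shown that the analogous statement is false in $\hh^n$ for all $n\geq2$.

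This leaves the surfaces that have no singular points and are not stable. They form infinite-dimensional families, as the examples in \cite{DGN,BSV} show. The work closest to ours is that of Cheng and Hwang \cite{CH}; see also Garofalo and Pauls \cite{GP}. In \cite{CH}, smooth minimal surfaces are parameterized by their rulings and divided into bands and annuli. A class of bands, said to be of helicoid type, is classified, with a criterion for the absence of singular points. That paper also contains a half-space theorem and a properness criterion for immersed surfaces. To our knowledge, it has not been determined which of these ruled surfaces are embedded.

In this paper we answer this question for surfaces of class $C^1$ without singular points. The direction of the rulings of such a surface turns monotonically. We denote by $\Theta\in[0,\infty]$ the total angle through which it turns on the universal cover. We shall prove in Theorem~\ref{thm:main}
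\begin{quotation}
A complete connected embedded area-stationary surface of class $C^1$ without singular points is proper, and it is exactly one of the following:

(I) a \emph{twisted plane}: $\Theta\leq\pi$;

(II) a \emph{helicoid}: $\Theta>\pi$, and any two parallel rulings have the same projection to the plane $t=0$;

(III) a \emph{catenoid}: the rulings close up after turning by $2\pi$.

\noindent Conversely, each of these conditions forces a complete area-stationary surface without singular points to be embedded.
\end{quotation}
Surfaces of the first two types are topological planes, and those of the third type are annuli. Each family is described by free functions in Remark~\ref{rem:examples}. Thus embeddedness imposes no condition until the rulings have made a half turn, and it becomes very restrictive afterwards. As a consequence we shall obtain in Corollary~\ref{cor:halfspace}
\begin{quotation}
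Two disjoint surfaces as above are parallel vertical planes.
\end{quotation}
In class $C^2$ the hypothesis on the singular set can be removed by means of \cite{RR}, and we get in Corollary~\ref{cor:c2}
\begin{quotation}
Every complete oriented connected embedded area-stationary surface of class $C^2$ in $\hh^1$ is proper, and is a topological plane or an annulus.
\end{quotation}

The proof takes place in the three-dimensional space of horizontal lines, where the surface becomes a curve. The basic tool is the difference in height of two lines over the point at which their projections cross. It is monotone along the curve, and it jumps from $+\infty$ to $-\infty$ when the two projections become parallel, unless they coincide. On an embedded surface it never vanishes, and the classification follows by keeping track of its sign. In Lorentzian terms, the space of lines is a plane wave and the jump is the refocusing of light cones observed by Penrose \cite{Pe}; see Remark~\ref{rem:lorentz}. For smooth surfaces, the parameterization and the regularity criterion of Section~\ref{sec:curves} are essentially those of \cite{CH}, and we claim no novelty for them.

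The classification is not complete in class $C^1$. We do not treat $C^1$ surfaces with singular points, whose characteristic curves may end on the singular set, and we do not know whether such a surface can be complete, embedded and of finite positive genus.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and recalls the results of \cite{GR} that we need. In Section~\ref{sec:curves} we represent surfaces as curves of lines, and in Section~\ref{sec:height} we study the relative height of two lines. The classification is proved in Section~\ref{sec:main}. Its consequences and some examples are collected in Section~\ref{sec:conseq}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The Heisenberg group}
We use the conventions of \cite{GR}. The group $\hh^1$ is $\cc\times\rr$, with coordinates $(z,t)$, $z=x+iy$, and product
\[
(z,t)*(z',t')=(z+z',t+t'+\operatorname{Im}(z\overline{z}')).
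\]
The left invariant fields $X=\partial_x+y\,\partial_t$, $Y=\partial_y-x\,\partial_t$ and $T=\partial_t$ are orthonormal for a complete Riemannian metric $\escpr{\cdot,\cdot}$. The horizontal distribution, spanned by $X$ and $Y$, is the kernel of $\omega=dt+x\,dy-y\,dx$. The rotation $J$ of the horizontal planes is given by $J(X)=Y$, $J(Y)=-X$. By \emph{projection} we always mean the map $(z,t)\mapsto z$.

\subsection{Area-stationary surfaces}
Let $\Sg$ be an immersed $C^1$ surface without boundary, with local unit normal $N$, and let $N_h$ be the horizontal part of $N$. A point of $\Sg$ is \emph{singular} if $N_h=0$ there. At any other point, the horizontal tangent vectors form a line, spanned by the \emph{characteristic vector} $Z=J(N_h)/|N_h|$. The sub-Riemannian area is $\int_\Sg|N_h|\,d\Sg$. The surface is \emph{area-stationary} if, on every sufficiently small piece, the first variation of this area vanishes for all $C^1$ vector fields supported away from the boundary of the piece.

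We say that $\Sg$ is \emph{complete} if its induced Riemannian metric is complete, and \emph{embedded} if the immersion is injective. In particular, an embedded surface is not assumed to be closed in $\hh^1$. Nor is it assumed to be orientable.

We shall use the following result.

\begin{theorem}[{\cite[Section~3]{GR}}]
\label{thm:GR}
Let $\Sg\subset\hh^1$ be an area-stationary surface of class $C^1$. Through each non-singular point there passes a unique integral curve of $Z$, and this curve is a segment of a horizontal straight line.
\end{theorem}

We also recall two facts about the first variation. It is the integral of an expression that depends continuously on the point and on the tangent plane, away from singular points \cite[Lemma~3.1]{GR}. It vanishes on smooth surfaces without singular points that are ruled by horizontal lines, since their mean curvature is zero \cite{CHMY,RR}.

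\subsection{Horizontal lines}
Every oriented horizontal straight line can be written as
\begin{equation}
\label{eq:line}
s\longmapsto\big((s+ip)\,e^{i\theta},\,h+ps\big),\qquad s\in\rr,
\end{equation}
with $(\theta,p,h)\in\rr^3$. Here $\theta$ is the direction of the line, $p$ is the signed distance from its projection to the origin, and $h$ is its height over the point of the projection nearest to the origin. The triples
\begin{equation}
\label{eq:reverse}
(\theta+k\pi,(-1)^kp,h),\qquad k\in\zz,
\end{equation}
represent the same unoriented line. We call two lines \emph{parallel} if their directions agree modulo $\pi$.

\section{Area-stationary surfaces as curves of lines}
\label{sec:curves}

Let $c=(\theta,p,h)$ be a $C^1$ curve in $\rr^3$, with parameter $\eps$. We identify $c(\eps)$ with the line \eqref{eq:line}, and we define
\[
F_c(\eps,s):=\big((s+ip(\eps))\,e^{i\theta(\eps)},\,h(\eps)+p(\eps)\,s\big).
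\]
Writing $Z=\cos\theta\,X+\sin\theta\,Y$, a direct computation gives
\begin{equation}
\label{eq:dF}
\frac{\partial F_c}{\partial s}=Z,\qquad
\frac{\partial F_c}{\partial\eps}=-p\theta'\,Z+\frac12\,\frac{\partial\varrho}{\partial s}\,J(Z)+\varrho\,T,
\end{equation}
where
\begin{equation}
\label{eq:rho}
\varrho(\eps,s):=\theta's^2+2p's+m,\qquad m:=h'+p^2\theta'.
\end{equation}
We say that $c$ is \emph{admissible} if $\varrho(\eps,s)>0$ for all $\eps$ and all $s\in\rr$. This means that, at each $\eps$,
\begin{equation}
\label{eq:adm}
\text{either}\quad\theta'>0\ \text{ and }\ (p')^2<\theta'm,\qquad\text{or}\quad\theta'=p'=0<h'.
\end{equation}
In both cases
\begin{equation}
\label{eq:adm2}
\theta'\geq0,\qquad m>0,\qquad (p')^2\leq\theta'm.
\end{equation}
On an interval where $\theta$ is constant, $p$ is constant and $h$ is strictly increasing. In particular, an admissible curve is injective.

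\begin{proposition}
\label{prop:rep}
If $c$ is admissible, then $F_c$ is an area-stationary $C^1$ immersion without singular points. Conversely, let $\Sg$ be a complete connected immersed area-stationary $C^1$ surface without singular points. Then there is an admissible curve $c:\rr\to\rr^3$ such that $F_c:\rr^2\to\hh^1$ is the immersion of the universal cover of $\Sg$.
\end{proposition}

\begin{proof}
Let $c$ be admissible. By \eqref{eq:dF}, $F_c$ is an immersion whose tangent plane is never horizontal. Approximate $c$ in the $C^1$ norm by smooth curves $c_j$. On a compact rectangle of parameters, $F_{c_j}\to F_c$ in $C^1$. For large $j$, the maps $F_{c_j}$ are smooth immersions of the rectangle, without singular points and ruled by horizontal lines. Their first variation vanishes, and so does that of $F_c$.

For the converse, let $\widetilde\Sg$ be the universal cover of $\Sg$. It is complete and oriented, and it carries a continuous function $\theta$ such that $Z=\cos\theta\,X+\sin\theta\,Y$. The unit field $Z$ is continuous and has unique integral curves, so it generates a continuous flow $\Phi_s$, defined for all $s\in\rr$. By Theorem~\ref{thm:GR}, each orbit is mapped onto a whole horizontal line, and $\theta$ is constant along it.

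We first show that these lines depend in a $C^1$ way on a transverse parameter. After a rotation about the $t$-axis, a neighborhood of a given point is parameterized by
\[
(x,\tau)\longmapsto(x,u(x,\tau),\tau-x\,u(x,\tau)),
\]
with $u$ of class $C^1$. In these coordinates $\omega=d\tau-2u\,dx$, so the integral curves of $Z$ are the graphs of the solutions of $\tau'=2u(x,\tau)$. The solution with $\tau(x_0)=\eps$ is a $C^1$ function of $(x,\eps)$. The corresponding line is determined by its points over $x_0$ and over a fixed nearby $x_1$. Hence its coordinates $c(\eps)$ are $C^1$ functions of $\eps$.

The curve $x=x_0$ has the form $\eps\mapsto F_c(\eps,s(\eps))$, and $\omega$ equals $1$ on its tangent vector. Therefore $\varrho(\eps,s(\eps))=1$. Using the flow, $F_c$ lifts to a continuous map into $\widetilde\Sg$, defined for all $s$. The lift is $C^1$ because $\widetilde\Sg$ is locally embedded. Wherever $\varrho>0$, the two vectors in \eqref{eq:dF} span the tangent plane, and so
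\[
\frac{|\escpr{N,T}|}{|N_h|}=\frac{1}{2}\,\bigg|\frac{\partial\log\varrho}{\partial s}\bigg|.
\]
The left side is locally bounded along the whole line, as there are no singular points. Hence $\varrho(\eps,\cdot)$ never vanishes. Thus $c$ is admissible, and the lift of $F_c$ is a local $C^1$ diffeomorphism.

Finally, consider the function $\sigma=\operatorname{Re}(z\,e^{-i\theta})$ on $\widetilde\Sg$. It equals $s$ in each of the above charts, and $\sigma\circ\Phi_s=\sigma+s$. So $\Gamma=\{\sigma=0\}$ is a $C^1$ curve, and $(q,s)\mapsto\Phi_s(q)$ is a diffeomorphism of $\Gamma\times\rr$ onto $\widetilde\Sg$. It follows that $\Gamma$ is connected and simply connected. We parameterize it by $\rr$ so that $\omega$ is positive on its tangent vector, and we let $c(\eps)$ be the coordinates of the line through the point with parameter $\eps$.
\end{proof}

From now on, admissible curves are defined on $\rr$. We say that $c$ is \emph{complete} if $F_c$ induces a complete metric on $\rr^2$, and we put
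\[
\theta_\pm:=\lim_{\eps\to\pm\infty}\theta(\eps),\qquad\Theta:=\theta_+-\theta_-\in[0,\infty].
\]
The isometry $(z,t)\mapsto(\overline z,-t)$, followed by a reversal of the parameter, replaces $c(\eps)$ by the admissible curve $-c(-\eps)$. Hence each statement about the end $\eps\to+\infty$ has a counterpart at $\eps\to-\infty$.

\section{The relative height of two lines}
\label{sec:height}

Let $\ell_j=(\theta_j,p_j,h_j)$, $j=0,1$, be two non-parallel lines, and let $\vp=\theta_1-\theta_0$. Their projections cross at the parameters
\[
s_0=\frac{p_0\cos\vp-p_1}{\sin\vp},\qquad s_1=\frac{p_0-p_1\cos\vp}{\sin\vp}.
\]
Over the crossing point, the height of $\ell_1$ minus the height of $\ell_0$ is
\begin{align}
\Delta(\ell_0,\ell_1)&=h_1-h_0-(p_0^2+p_1^2)\cot\vp+\frac{2p_0p_1}{\sin\vp}\label{eq:Delta}\\
&=h_1-h_0-(p_1-p_0)^2\cot\vp+2p_0p_1\tan(\vp/2).\label{eq:Delta2}
\end{align}
If the two lines have the same projection, we put $\Delta(\ell_0,\ell_1)=h_1-h_0$. We leave $\Delta$ undefined when the projections are parallel and distinct. The function $\Delta$ is antisymmetric, and it does not depend on the representatives \eqref{eq:reverse}. Two lines meet if and only if $\Delta$ is defined and equal to zero.

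Given an admissible curve $c$ and a line $\ell$, we write
\[
D_\ell(\eps):=\Delta(\ell,c(\eps)),\qquad D_a:=D_{c(a)}.
\]
We call $\eps$ a \emph{pole} of $D_\ell$ if $D_\ell(\eps)$ is undefined.

\begin{lemma}
\label{lem:mono}
The poles of $D_\ell$ form a closed set. Let $(\alpha,\beta)$ be a component of its complement. Then $D_\ell$ is continuous and strictly increasing on $(\alpha,\beta)$. If $\beta$ is finite, then $D_\ell(\eps)\to+\infty$ as $\eps\uparrow\beta$. If $\alpha$ is finite, then $D_\ell(\eps)\to-\infty$ as $\eps\downarrow\alpha$.
\end{lemma}

\begin{proof}
Let $\ell=(\theta_0,p_0,h_0)$ and $E=\{\eps:\theta(\eps)-\theta_0\in\pi\zz\}$. The set $E$ is a locally finite union of disjoint closed intervals, which may be points. On each of them the projection of $c(\eps)$ is fixed. So either all the points of the interval are poles, or none is. In the second case $D_\ell=h-h_0$ is strictly increasing there.

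From \eqref{eq:Delta} we get
\[
\frac{\partial\Delta}{\partial h_1}=1,\qquad\frac{\partial\Delta}{\partial p_1}=2s_1,\qquad\frac{\partial\Delta}{\partial\theta_1}=s_1^2+p_1^2.
\]
Hence, outside $E$, we have $D_\ell'(\eps)=\varrho(\eps,s_1)>0$.

It remains to study $D_\ell$ when $\eps\notin E$ tends to an endpoint $\eps_0$ of one of the intervals of $E$. By \eqref{eq:reverse} we may assume that $\theta_0=\theta(\eps_0)$. Then $\vp=\theta(\eps)-\theta_0$ tends to $0$ and has the sign of $\eps-\eps_0$. If $\eps_0$ is a pole, then $p(\eps_0)\neq p_0$, and \eqref{eq:Delta2} gives the infinite limits in the statement. Otherwise $p(\eps_0)=p_0$, and \eqref{eq:adm2} and the Cauchy--Schwarz inequality give
\[
(p(\eps)-p_0)^2\leq|\vp|\,\bigg|\int_{\eps_0}^{\eps}m\,\bigg|.
\]
So $(p(\eps)-p_0)^2\cot\vp\to0$, and \eqref{eq:Delta2} shows that $D_\ell(\eps)\to h(\eps_0)-h_0=D_\ell(\eps_0)$.
\end{proof}

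\begin{lemma}
\label{lem:positive}
If $a<b$ and $D_a$ has no poles in $[a,b]$, then $D_a(b)>0$. This is the case when $\theta(b)-\theta(a)<\pi$, and also when $\theta(b)-\theta(a)=\pi$ and $p(b)=-p(a)$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:mono}, since $D_a(a)=0$. The second holds because $p$ is constant on each level set of $\theta$.
\end{proof}

The next lemma converts completeness into a statement about heights.

\begin{lemma}
\label{lem:complete}
Let $c$ be a complete admissible curve with $\theta_+<\infty$. Let $\ell=(\theta_0,p_0,h_0)$ be a line with $\theta_+-\theta_0\notin\pi\zz$. Then $D_\ell(\eps)\to+\infty$ as $\eps\to+\infty$.
\end{lemma}

\begin{proof}
For large $\eps$, the function $D_\ell$ is defined and increasing. Assume that it is bounded there. All the bounds below refer to large $\eps$.

We claim that $p$ is bounded. This is clear if $\theta$ is eventually constant. Otherwise we can choose $a$ so that $\theta_+-\theta(a)\in(0,\pi)$ is small enough to have
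\[
\cot(\theta_+-\theta(a))>\cot(\theta_+-\theta_0).
\]
By Lemma~\ref{lem:positive} and \eqref{eq:Delta},
\[
D_\ell>D_\ell-D_a=\big(\cot(\theta-\theta(a))-\cot(\theta-\theta_0)\big)\,p^2+Ap+B,
\]
where $A$ and $B$ are bounded functions of $\eps$. The coefficient of $p^2$ has a positive limit, and the claim follows.

By \eqref{eq:Delta}, $h$ is bounded as well. Hence the non-negative functions $\theta'$ and $m=h'+p^2\theta'$ are integrable near $+\infty$. So is $|p'|\leq(\theta'+m)/2$. By \eqref{eq:dF}, the velocity of the curve $\eps\mapsto F_c(\eps,0)$ is $-p\theta'Z+p'J(Z)+m\,T$. Thus the divergent path $\eps\mapsto(\eps,0)$, $\eps\geq0$, has finite length, which contradicts completeness.
\end{proof}

\begin{remark}
\label{rem:lorentz}
By \eqref{eq:adm}, the tangent vector of an admissible curve is either timelike for the Lorentzian metric $dp^2-d\theta\,(dh+p^2d\theta)$, or a positive multiple of the null vector $\partial_h$. This metric is a plane wave. The equation $\Delta(\ell,\cdot)=0$ describes the light cone of $\ell$, which refocuses each time $\theta$ increases by $\pi$, as in \cite{Pe}. We shall not use this interpretation.
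\end{remark}

\section{Embedded surfaces without singular points}
\label{sec:main}

We say that an admissible curve $c=(\theta,p,h)$ is of
\begin{itemize}
\item \emph{type I} if $\Theta\leq\pi$;
\item \emph{type II} if $\Theta>\pi$, and $p(b)=-p(a)$ whenever $\theta(b)=\theta(a)+\pi$;
\item \emph{type III} if, after a change of parameter, there is $L>0$ such that $c(\eps+L)=c(\eps)+(2\pi,0,0)$ for all $\eps$.
\end{itemize}
In type II, any two parallel lines of the curve have the same projection. In type III, $F_c$ descends to the cylinder $(\rr/L\zz)\times\rr$. In this section we prove the following result.

\begin{theorem}
\label{thm:main}
Let $\Sg\subset\hh^1$ be a complete connected embedded area-stationary surface of class $C^1$ without singular points. Then $\Sg$ is properly embedded, and $\Sg=F_c(\rr^2)$ for an admissible curve $c$ of exactly one of the types I, II, III. In types I and II, $\Sg$ is diffeomorphic to $\rr^2$ and
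\begin{equation}
\label{eq:proper}
|p(\eps)|+|h(\eps)|\to\infty\quad\text{as }\eps\to\pm\infty.
\end{equation}
In type III, $\Sg$ is an annulus.

Conversely, let $c$ be an admissible curve that is of type III, or is of type I or II and satisfies \eqref{eq:proper}. Then $F_c(\rr^2)$ is a complete, properly embedded, area-stationary $C^1$ surface without singular points.
\end{theorem}

We first check that the three types give embedded surfaces.

\begin{lemma}
\label{lem:embedded}
If $c$ is of type I or II, then $F_c$ is injective. If $c$ is of type III, then $F_c$ is injective on $(\rr/L\zz)\times\rr$, and $p(b)\neq-p(a)$ whenever $\theta(b)=\theta(a)+\pi$. In particular, the three types are mutually exclusive.
\end{lemma}

\begin{proof}
Let $a<b$. In type II, $D_a$ has no poles, and so $D_a(b)>0$ by Lemma~\ref{lem:positive}. In type I, either $D_a(b)>0$ by the same lemma, or $b$ is a pole of $D_a$. In all these cases the lines $c(a)$ and $c(b)$ are disjoint.

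Let $c$ be of type III, let $a<b<a+L$, and put $\vp=\theta(b)-\theta(a)\in[0,2\pi]$. Since $c(a+L)$ and $c(a)$ are the same line, $D_b(a+L)=-D_a(b)$ whenever either side is defined. If $\vp<\pi$, then $D_a(b)>0$. If $\vp>\pi$, then $D_b(a+L)>0$. If $\vp=\pi$ and $p(b)=-p(a)$, then both numbers are positive by Lemma~\ref{lem:positive}, which is impossible. So when $\vp=\pi$ the projections are parallel and distinct. Again, the lines $c(a)$ and $c(b)$ are disjoint.
\end{proof}

The following proposition is the main step.

\begin{proposition}
\label{prop:trichotomy}
Let $c$ be a complete admissible curve such that no two non-parallel lines of $c$ meet. Then $c$ is of type I, II or III.
\end{proposition}

\begin{proof}
Assume that $c$ is not of type I or II. For $k=1,2$, consider the open set
\[
\Om_k:=\{(a,b)\in\rr^2:k\pi<\theta(b)-\theta(a)<(k+1)\pi\}.
\]
For each $a$, the slice $\{b:(a,b)\in\Om_k\}$ is an interval. It is non-empty exactly when $\theta(a)+k\pi<\theta_+$, and this condition defines an interval of values of $a$. Hence $\Om_k$ is connected. The function $(a,b)\mapsto D_a(b)$ is continuous on $\Om_k$ and, by hypothesis, has no zeros there. So it has a constant sign on $\Om_k$.

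\emph{Step 1. The sign on $\Om_1$ is negative.} We have $\Theta>\pi$, and there are $a$, $b$ with $\theta(b)=\theta(a)+\pi$ and $p(b)\neq-p(a)$. Moreover, either $\theta(b)<\theta_+$ or $\theta(a)>\theta_-$.

In the first case, replace $b$ by the largest point of its level set of $\theta$. As $b'\downarrow b$, the pair $(a,b')$ belongs to $\Om_1$, and $D_a(b')\to-\infty$ by Lemma~\ref{lem:mono}. In the second case, replace $a$ by the smallest point of its level set. As $a'\uparrow a$, the pair $(a',b)$ belongs to $\Om_1$, and $D_{a'}(b)=-D_b(a')\to-\infty$.

\emph{Step 2. We have $\theta_\pm=\pm\infty$.} Suppose that $\theta_+<\infty$. Since $\Theta>\pi$, there is $a$ with $\pi<\theta_+-\theta(a)<2\pi$. For all large $b$ the pair $(a,b)$ belongs to $\Om_1$, so that $D_a(b)<0$. This contradicts Lemma~\ref{lem:complete}. The other end is treated in the same way.

As $p$ is constant on the level sets of $\theta$, we can now write $p=P\circ\theta$, with $P$ defined on the whole real line.

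\emph{Step 3. The function $P$ is $2\pi$-periodic.} Given $a$, let $b$ be the smallest point with $\theta(b)=\theta(a)+2\pi$. If $p(b)\neq p(a)$, then $b$ is a pole of $D_a$, and $D_a(b')\to+\infty$ as $b'\uparrow b$. Since $(a,b')\in\Om_1$, this contradicts Step 1.

\emph{Step 4. The sign on $\Om_2$ is positive.} As $c$ is not of type II, there is $a$ such that $P(\theta(a)+\pi)\neq-p(a)$. By Step 3, also $P(\theta(a)+3\pi)\neq-p(a)$. So the smallest $b$ with $\theta(b)=\theta(a)+3\pi$ is a pole of $D_a$. As $b'\uparrow b$, the pair $(a,b')$ belongs to $\Om_2$ and $D_a(b')\to+\infty$.

\emph{Step 5. The curve closes up.} Fix any $a$. By Step 3, $D_a$ has no poles in the interval where $\pi<\theta-\theta(a)<3\pi$, and so it is continuous there. It is negative where $\theta-\theta(a)<2\pi$, and positive where $\theta-\theta(a)>2\pi$. Hence it vanishes at some $b$ with $\theta(b)=\theta(a)+2\pi$. At this point $p(b)=p(a)$ and $h(b)=h(a)$, that is,
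\[
c(b)=c(a)+(2\pi,0,0).
\]
By Step 2, $c$ is a proper injective regular curve in $\rr^3$. We have shown that the translation by $(2\pi,0,0)$ maps its image into itself. This translation preserves the orientation of the curve, along which $\theta$ is non-decreasing and unbounded. If we parameterize $c$ by Euclidean arc-length, it therefore acts as $\eps\mapsto\eps+L$ for some $L>0$. So $c$ is of type III.
\end{proof}

It remains to deduce properness from completeness.

\begin{proposition}
\label{prop:proper}
Let $c$ be an admissible curve of type I or II. Then the following are equivalent: $c$ is complete; $F_c$ is proper; \eqref{eq:proper} holds.
\end{proposition}

\begin{proof}
At the point $F_c(\eps,s)$ we have $|z|^2=p^2+s^2$ and $t=h+ps$. Hence $F_c$ is proper if and only if \eqref{eq:proper} holds. A proper immersion is complete. So we assume that $c$ is complete, and we prove \eqref{eq:proper} as $\eps\to+\infty$.

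If $\theta_+<\infty$, choose a line $\ell$ as in Lemma~\ref{lem:complete}. Then $D_\ell\to+\infty$, and \eqref{eq:Delta} shows that $|p|+|h|\to\infty$.

Assume that $\theta_+=\infty$. Then $c$ is of type II, and $p=P\circ\theta$, where $P$ is continuous and $P(\theta+\pi)=-P(\theta)$. In particular $P$ is bounded. Choose $a_0<a_1<\cdots$ such that $\theta(a_k)=\theta(a_0)+k\pi/2$. Left translations preserve completeness and the type, and they preserve properness at each end. So we may assume that the projections of $c(a_0)$ and $c(a_1)$ cross at the origin. Then $p(a_k)=0$ for all $k$.

Suppose first that $p\equiv0$ on $[a_0,\infty)$. Then $F_c(\eps,0)=(0,h(\eps))$, with $h'=m>0$. By completeness this curve has infinite length, and so $h\to+\infty$.

Otherwise there are $j$ and $\psi\in(0,\pi/2)$ such that $\delta:=P(\theta(a_j)+\psi)^2>0$. Let $k\geq j$ have the same parity as $j$, and choose $b$ with $\theta(b)=\theta(a_k)+\psi$. Then $p(b)^2=\delta$. By Lemma~\ref{lem:positive} and \eqref{eq:Delta},
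\[
h(b)-h(a_k)>\delta\cot\psi,\qquad h(a_{k+1})-h(b)>\delta\tan\psi.
\]
Hence $h(a_{k+1})-h(a_k)>2\delta$ for all such $k$. For every other $k$, Lemma~\ref{lem:positive} gives $h(a_{k+1})>h(a_k)$. Thus $h(a_k)\to+\infty$. Finally, $h'>-p^2\theta'$ implies that $h\geq h(a_k)-\frac{\pi}{2}\sup P^2$ on $[a_k,a_{k+1}]$. So $h\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be the complete admissible curve given by Proposition~\ref{prop:rep}. Suppose that two non-parallel lines of $c$ meet at a point. As $\Sg$ is embedded, both lines are tangent to $\Sg$ at that point, which is then singular. This is excluded. By Proposition~\ref{prop:trichotomy} and Lemma~\ref{lem:embedded}, $c$ is of exactly one of the three types.

Since $\Sg$ is embedded, two points of $\rr^2$ lie over the same point of $\Sg$ if and only if they have the same image under $F_c$. By Lemma~\ref{lem:embedded}, $\Sg$ is $\rr^2$ in types I and II, and it is $(\rr/L\zz)\times\rr$ in type III. In the first two cases, properness and \eqref{eq:proper} follow from Proposition~\ref{prop:proper}. In the third case, $F_c$ is proper on the cylinder because $|z|\geq|s|$.

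The converse follows from Proposition~\ref{prop:rep}, Lemma~\ref{lem:embedded} and Proposition~\ref{prop:proper}.
\end{proof}

\section{Consequences and examples}
\label{sec:conseq}

Let $\Sg$ be a surface as in Theorem~\ref{thm:main}. We call \emph{asymptotic directions} of $\Sg$ those among $\theta_-$ and $\theta_+$ that are finite, taken modulo $\pi$. There are at most two of them.

\begin{proposition}
\label{prop:meets}
Let $\Sg$ be as in Theorem~\ref{thm:main}. Then $\Sg$ meets every horizontal line whose direction is not an asymptotic direction of $\Sg$.
\end{proposition}

\begin{proof}
Let $\ell=(\theta_0,p_0,h_0)$ be such a line. Some line of $c$ is not parallel to $\ell$. So there is a component $(\alpha,\beta)$ of the complement of the poles of $D_\ell$. We claim that $D_\ell\to+\infty$ at $\beta$.

If $\beta<\infty$, this is Lemma~\ref{lem:mono}. If $\beta=\infty$ and $\theta_+<\infty$, it is Lemma~\ref{lem:complete}. In the remaining case, for all large $k$ there is $\eps_k$ with $\theta(\eps_k)=\theta_0+k\pi$, and $c(\eps_k)$ has the same projection as $\ell$. By Lemma~\ref{lem:embedded}, $c$ is not of type III. As $|p(\eps_k)|=|p_0|$, condition \eqref{eq:proper} implies that the increasing sequence $D_\ell(\eps_k)=h(\eps_k)-h_0$ is unbounded. This proves the claim.

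In the same way, $D_\ell\to-\infty$ at $\alpha$. Hence $D_\ell$ has a zero.
\end{proof}

\begin{corollary}[Strong half-space theorem]
\label{cor:halfspace}
Let $\Sg_1,\Sg_2\subset\hh^1$ be complete connected embedded area-stationary surfaces of class $C^1$ without singular points. If they are disjoint, then they are parallel vertical planes.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:meets}, the rulings of $\Sg_2$ have at most two directions modulo $\pi$. By continuity, $\theta$ is constant on $\Sg_2$. Then $p$ is constant, and $h$ is increasing and onto $\rr$ by \eqref{eq:proper}. So $\Sg_2$ is a vertical plane. The same holds for $\Sg_1$, and disjoint vertical planes are parallel.
\end{proof}

\begin{corollary}
\label{cor:c2}
Let $\Sg\subset\hh^1$ be a complete oriented connected embedded area-stationary surface of class $C^2$. Then $\Sg$ is one of the surfaces of type I, II or III, or a non-vertical Euclidean plane, or it is congruent to the paraboloid $t=xy$ or to a left-handed helicoid. In particular, $\Sg$ is proper, and it is a topological plane or an annulus.
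\end{corollary}

\begin{proof}
If $\Sg$ has no singular points, we apply Theorem~\ref{thm:main}. Otherwise it is one of the last three surfaces, by the theorem of Ritor\'e and Rosales \cite{RR} stated in the Introduction. Those surfaces are properly embedded planes.
\end{proof}

\begin{remark}[Intrinsic graphs]
A surface as in Theorem~\ref{thm:main} with $\Theta<\pi$ is an entire intrinsic graph. Indeed, choose $\theta_0$ with $\theta_0<\theta_-\leq\theta_+<\theta_0+\pi$. For any line $\ell$ of direction $\theta_0$, Lemmas~\ref{lem:mono} and~\ref{lem:complete} show that $D_\ell$ is a bijection of $\rr$. So $\ell$ meets $\Sg$ exactly once, and it does so transversally. Conversely, no ruling of an entire intrinsic graph is parallel to the direction of the graph, and so every entire area-stationary intrinsic graph of class $C^1$ is of type I. By \cite{GR}, the only stable surfaces in Theorem~\ref{thm:main} are those with $\Theta=0$.
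\end{remark}

\begin{remark}[Examples]
\label{rem:examples}
When $\theta'>0$, we may take $\theta$ as the parameter. By \eqref{eq:adm}, the admissible curves are then exactly those given by
\[
p=P(\theta),\qquad h'=(P')^2-P^2+q,
\]
where $P$ is any $C^1$ function and $q$ is any positive continuous function, both defined on an open interval $I$.

(1) If $I$ has length at most $\pi$, every choice satisfying \eqref{eq:proper} at the ends of $I$ gives a twisted plane. For $P=0$ we obtain surfaces of the form $y=x\tan\theta(t)$, as in \cite{DGN}.

(2) If $I$ is longer and $P(\theta+\pi)=-P(\theta)$, every choice satisfying \eqref{eq:proper} gives a helicoid. The classical right-handed helicoids correspond to $I=\rr$, $P=0$ and $q$ constant. For $I=\rr$ and $P=\cos3\theta$, condition \eqref{eq:proper} holds for every $q$, and there is no vertical line meeting all the rulings.

(3) If $P$ and $q$ are $2\pi$-periodic, the curve is of type III exactly when
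\[
\int_0^{2\pi}q\,d\theta=\int_0^{2\pi}\big(P^2-(P')^2\big)\,d\theta.
\]
If $P$ is the support function of a strictly convex body $K\subset\cc$, the right side is twice the area of $K$. So each such $K$ carries an infinite-dimensional family of embedded catenoids, whose rulings project onto its supporting lines. For $P=r$ and $q=r^2$ we recover the rotational catenoid $t^2=r^2(|z|^2-r^2)$.
\end{remark}

\begin{remark}
Properness fails for immersed surfaces. The curve $c(\eps)=(\eps,1,\arctan\eps)$ is admissible, with $\varrho\geq1$. By \eqref{eq:dF}, the induced metric is at least $(ds-d\eps)^2+d\eps^2$, and so it is complete. However, the curve $\eps\mapsto F_c(\eps,0)$ is bounded.
\end{remark}

\end{document}
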